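\documentclass[a4paper,reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{question}[theorem]{Question}

\newcommand{\R}{\mathbb{R}}
\newcommand{\gS}{\mathsf{S}}
\newcommand{\gP}{\mathsf{P}}
\newcommand{\gF}{\mathsf{F}}
\newcommand{\gN}{\mathsf{N}}
\let\le\leqslant
\let\ge\geqslant

\title[A polynomial bound for isometric realizability]{A polynomial excluded-minor bound for isometric realizability in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a graph $G$, let $f_\infty(G)$ be the smallest $m$ such that the edge lengths induced by any metric on $V(G)$ can be realized in $\ell_\infty^m$. Fiorini, Huynh, Joret and Varvitsiotis found the excluded minors for $f_\infty(G)\le 2$. For higher dimensions, Fiorini, Huynh, Joret and Muller described four graphs on $2k+2$ vertices, each with $f_\infty>k$, and proved that excluding them as minors bounds $f_\infty$ by a computable function of $k$.

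We prove that this function can be taken to be a polynomial: a graph with none of the four minors has $f_\infty(G)=O(k^{20}\log k)$. We also construct graphs of tree-width $3$ with none of the four minors and $f_\infty(G)=\Omega(k^3)$, so there is no linear or quadratic bound.
\end{abstract}

\maketitle

\section{Introduction}

A map between metric spaces is an \emph{isometric embedding} if it preserves all distances. The most studied targets are the spaces $\ell_p^m=(\R^m,\|\cdot\|_p)$, and one would like $m$ to be small. When only some of the distances matter, they can be recorded as the edges of a graph $G$. Let $f_p(G)$ be the smallest $m$ such that every map from $V(G)$ to a finite-dimensional $\ell_p$-space can be replaced by a map to $\ell_p^m$ that gives each edge the same length. Every finite metric space embeds isometrically in some $\ell_\infty$-space, so for $p=\infty$ this is a question about arbitrary metrics on $V(G)$.

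The parameter $f_p$ does not increase under taking minors. Hence the property $f_p(G)\le m$ has finitely many excluded minors~\cite{RS04}. Belk and Connelly~\cite{Belk,BC07} listed them for $p=2$ and $m\le3$. For $p=\infty$, Fiorini, Huynh, Joret and Varvitsiotis settled the case of the plane. Below, $W_4$ is the five-vertex wheel and $K_4+_eK_4$ is the $2$-sum of two copies of $K_4$ with the common edge deleted.

\begin{theorem}[\cite{FHJV}]\label{thm:plane}
A graph $G$ has $f_\infty(G)\le2$ if and only if it has neither $W_4$ nor $K_4+_eK_4$ as a minor.
\end{theorem}

Dewar, Kastis, Kitson and Sims~\cite{DKKS} have since treated all normed planes. No complete list is known for $\ell_\infty^m$ with $m\ge3$. However, Fiorini, Huynh, Joret and Muller~\cite{FHJM} extended Theorem~\ref{thm:plane} to all dimensions in an approximate form. Their result involves four graphs, each with $2k+2$ vertices.
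\begin{itemize}
\item $\gS_k$ consists of $k$ disjoint edges and two non-adjacent \emph{hubs}, each joined to all $2k$ ends of these edges.
\item $\gP_k$ consists of pairs $\{v_i,w_i\}$ for $0\le i\le k$, all four edges between consecutive pairs, and the edges $v_0w_0$ and $v_kw_k$.
\item $\gF_k$ consists of a cycle $zv_0v_1\cdots v_kz$ and, for $1\le i\le k$, a vertex joined to $v_{i-1}$, $v_i$ and $z$.
\item $\gN_k$ consists of paths $v_0\cdots v_k$ and $w_0\cdots w_k$, all edges $v_iw_i$ and $v_{i-1}w_i$, and the edge $w_0v_k$.
\end{itemize}
Note that $\gS_2=\gP_2=\gF_2=K_4+_eK_4$. For $k\ge2$, call a graph \emph{$k$-free} if it has none of $\gS_k,\gP_k,\gF_k,\gN_k$ as a minor, and let $g(k)$ be the supremum of $f_\infty$ over all $k$-free graphs.

\begin{theorem}[\cite{FHJM}]\label{thm:FHJM}
Every graph that is not $k$-free has $f_\infty(G)>k$. Conversely, $g(k)$ is bounded by a computable function of $k$.
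\end{theorem}

How accurately these minors determine the dimension depends on the growth of $g$. To our knowledge, no polynomial bound was known. Our main result provides one.

\begin{theorem}[Main Theorem]\label{thm:main}
There is a constant $c$ such that, for all $k\ge2$, every graph $G$ with $f_\infty(G)>c\,k^{20}\log k$ has $\gS_k$, $\gP_k$, $\gF_k$ or $\gN_k$ as a minor.
\end{theorem}

Thus $f_\infty(G)$ is polynomially equivalent to the size of a largest minor of $G$ in the four families. One might hope that the two quantities even agree up to a constant factor. They do not.

\begin{theorem}\label{thm:example}
For every $k\ge19$ there is a $k$-free graph $G$ of tree-width $3$ with $f_\infty(G)\ge\lfloor (k-13)/6\rfloor^3$.
\end{theorem}

The exponent of $g$ therefore lies between $3$ and $20$. We do not determine it.

The proof of Theorem~\ref{thm:FHJM} rests on bounding the vertex cover number of suitably reduced $3$-connected graphs. We only need small vertex covers for individual \emph{bonds}. This suffices because the edges that prevent us from treating the sides of a small separator independently lie in a few bonds. The cost of each recursive step is then added to the dimension instead of multiplying it. From~\cite{FHJM} we borrow the decomposition in Section~\ref{sec:main}, the bound on its height, and the treatment of long ladders in Lemma~\ref{lem:twopaths}. We include proofs of the last two.

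\subsubsection*{Paper Organization.}
Section~\ref{sec:potentials} contains the metric tools. In Section~\ref{sec:bonds} we show that the bonds of a $3$-connected $k$-free graph contain no large matching, and in Section~\ref{sec:fvs} we use this to bound the size of a feedback vertex set. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}. Section~\ref{sec:example} gives the construction for Theorem~\ref{thm:example} and two questions.

\section{Potentials and Demands}\label{sec:potentials}

All constants implied by the $O$-notation are absolute. A vertex set is \emph{connected} if it is non-empty and induces a connected subgraph. Two disjoint sets are \emph{adjacent} if some edge joins them, and $N(C)$ is the set of vertices outside $C$ with a neighbour in $C$. A \emph{bond} of a connected graph $H$ is the set of edges between two connected sets that partition $V(H)$. Any two disjoint connected sets extend to such a partition. We write $\nu(H)$ for the largest size of a matching contained in a bond. By K\H{o}nig's theorem, every bond has a vertex cover of size at most $\nu(H)$.

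In this section $H$ is a connected graph, possibly with parallel edges, whose edges have non-negative lengths. Let $\rho$ be the shortest-path distance. A \emph{potential} is a function $p:V(H)\to\R$ with $|p(u)-p(v)|\le\rho(u,v)$ for all edges $uv$, or equivalently for all pairs $u,v$. It \emph{covers} the edge $uv$ if equality holds. Reading an embedding one coordinate at a time shows that $f_\infty(H)\le m$ if and only if, for all choices of lengths, $m$ potentials cover all edges~\cite[Section~2]{FHJV}. We use three basic facts.
\begin{itemize}
\item The potential $\rho(u,\cdot)$ covers all edges at $u$.
\item A $1$-Lipschitz function on a subset of $V(H)$ extends to a potential.
\item If $H$ has no $K_4$ minor, then two potentials cover all edges, by Theorem~\ref{thm:plane}.
\end{itemize}

To glue potentials along $2$-cuts we must be able to prescribe smaller differences too. A \emph{demand} is a pair $(uv,\tau)$, where $uv$ is an edge and $0<\tau\le\rho(u,v)$. A potential $p$ \emph{meets} it if $|p(u)-p(v)|=\tau$. For example, $\min\{\tau,\rho(u,\cdot)\}$ does. A family of demands may contain repetitions, and its \emph{load} is the largest number of demands on the edges of one bond. A list of potentials \emph{serves} the family if each demand can be assigned an entry of the list that meets it, with different demands on the same edge assigned different entries.

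We begin with a standard colouring fact.

\begin{lemma}\label{lem:treepaths}
Consider a family of paths in a tree, each with at least one edge, such that every edge is in at most $\Lambda$ of them. The family can be split into $2\Lambda$ classes of edge-disjoint paths.
\end{lemma}

\begin{proof}
Root the tree and colour the paths greedily, by increasing depth of their top vertex. If a path shares an edge with an earlier one, then it shares with it one of its at most two edges at its own top vertex.
\end{proof}

\begin{lemma}\label{lem:sp}
If $H$ has no $K_4$ minor, then every family of demands of load at most $\Lambda$ is served by $2\Lambda$ potentials.
\end{lemma}

\begin{proof}
Let $V=V(H)$, and let $\delta(X)$ be the incidence vector of the cut defined by $X$. By Seymour's theorem~\cite{Seymour81}, in a graph with no $K_5$ minor the vector $(\rho(u,v))_{uv\in E(H)}$ can be written as $\sum_X\lambda_X\delta(X)$ with all $\lambda_X\ge0$. Here the sum is over the non-trivial bipartitions $\{X,V\setminus X\}$. Choose such an expression with $\sum\lambda_X$ maximum and, subject to this, with $\sum\lambda_X|X||V\setminus X|$ minimum. Every cut is a disjoint union of bonds, so only bonds have positive coefficients.

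Suppose that two bipartitions $X,Y$ in the support cross, that is, they divide $V$ into four non-empty parts. If no edge joins $X\setminus Y$ to $Y\setminus X$, then $\delta(X)+\delta(Y)=\delta(X\cap Y)+\delta(X\cup Y)$. This identity lets us decrease the second sum without changing the first. So there is an edge $bb'$ with $b\in X\setminus Y$ and $b'\in Y\setminus X$. Complementing $Y$, we likewise find an edge $aa'$ with $a\in X\cap Y$ and $a'\notin X\cup Y$. The bond of $X$ gives disjoint $a$--$b$ and $a'$--$b'$ paths, and that of $Y$ gives disjoint $a$--$b'$ and $a'$--$b$ paths. Thus two cycles traverse $aa'$ and $bb'$ with different relative orientations. By Duffin's theorem~\cite{Duffin}, this is impossible in a graph with no $K_4$ minor.

The support is therefore cross-free, so it has a tree representation. This consists of a tree $T$ and a map $\pi:V\to V(T)$ such that the edges of $T$ induce exactly the bipartitions in the support. Give the edge corresponding to $X$ length $\lambda_X$. For a demand $(uv,\tau)$, the path of $T$ from $\pi(u)$ to $\pi(v)$ has length $\rho(u,v)\ge\tau>0$. Each edge of $T$ is in at most $\Lambda$ of these paths, so Lemma~\ref{lem:treepaths} splits them into $2\Lambda$ classes. For each class, prescribe increments on the edges of $T$ to obtain a $1$-Lipschitz function that changes by the demanded amount along each path of the class. Composing with $\pi$ gives the required potentials.
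\end{proof}

For a non-empty set $S\subseteq V(H)$, let $H/S$ be obtained by identifying $S$ to one vertex and deleting loops. Its shortest-path distance is
\[
\rho_S(u,v)=\min\{\rho(u,v),\ \rho(u,S)+\rho(v,S)\}.
\]
Potentials of $H/S$ correspond to potentials of $H$ that are constant on $S$. An edge $uv$ is \emph{$S$-local} if $\rho_S(u,v)=\rho(u,v)$, and a demand $(uv,\tau)$ is \emph{$S$-local} if $\rho_S(u,v)\ge\tau$. The next observation explains the role of bonds.

\begin{lemma}\label{lem:local}
All edges and demands that are not $S$-local lie in the union of $|S|-1$ bonds. If $S=\{s,t\}$, then the bond separates $s$ from $t$.
\end{lemma}

\begin{proof}
Take a spanning forest of shortest paths to $S$, with one tree rooted at each vertex of $S$. If $u$ and $v$ are both in the tree rooted at $z$, then $\rho(u,v)\le\rho(u,z)+\rho(v,z)=\rho(u,S)+\rho(v,S)$. So it is enough to consider edges between different trees. Add $|S|-1$ edges to the forest to make a spanning tree. The fundamental cuts of the added edges are bonds, and they contain all edges between different trees.
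\end{proof}

A \emph{feedback vertex set} is a set of vertices whose deletion leaves a forest.

\begin{lemma}\label{lem:recursion}
Suppose that $H$ has tree-width less than $w$ and a feedback vertex set $W$. Let $S_0$ be a set of two vertices, and consider a family of demands of load at most $\Lambda$, where $\Lambda\ge\nu(H)$. Then there is a list of $O(w\Lambda\log(|W|+2))$ potentials, all vanishing on $S_0$, that covers the $S_0$-local edges and serves the $S_0$-local demands.
\end{lemma}

\begin{proof}
We first construct sets $S_0\subseteq S_1\subseteq\cdots$ such that every component $C$ of $H-S_i$ satisfies $|N(C)|\le4w$ and $|C\cap W|\le2^{-i}|W|$. Recall that for every vertex set $U$ there is a set $X$ of at most $w$ vertices such that each component of $H-X$ contains at most half of $U$. For each component $C$ of $H-S_i$, take such sets $X_1$ for $U=N(C)$ and $X_2$ for $U=C\cap W$. Obtain $S_{i+1}$ by adding all the sets $C\cap(X_1\cup X_2)$ to $S_i$. A new component inside $C$ has at most $2w$ neighbours in $X_1\cup X_2$ and at most $2w$ others, as required. For some $D=O(\log(|W|+2))$, the graph $H-S_D$ is a forest.

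Fix $i<D$, and consider the edges and demands that are $S_i$-local but not $S_{i+1}$-local. Each has an end in exactly one component $C$ of $H-S_i$. Fix $C$ and put $S'=N(C)\cup(C\cap S_{i+1})$. Then $|S'|\le6w$, and $\rho(u,S')=\rho(u,S_{i+1})$ for all $u\in C\cup N(C)$. Hence those of our edges and demands that have an end in $C$ are not $S'$-local. By Lemma~\ref{lem:local}, there are at most $6w\Lambda$ such demands, and the edges have a vertex cover of size at most $6w\Lambda$.

Take the potential $\min\{\tau,\rho_{S_i}(u,\cdot)\}$ for each such demand $(uv,\tau)$, and the potential $\rho_{S_i}(u,\cdot)$ for each $u$ in the vertex cover. By $S_i$-locality, they meet the demands and cover the edges. Subtract constants so that they vanish on $S_i$, and then set them to zero outside $C$. They remain potentials and are unchanged on $C\cup N(C)$. No edge meets two components of $H-S_i$, so we may add the lists of the different components entry by entry. Thus $12w\Lambda$ potentials suffice for this value of $i$.

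The $S_D$-local edges and demands remain. The graph $H/S_D$ is a forest plus one vertex, so it has no $K_4$ minor. In each of its bonds, one side $X$ lies in a component $C$ of $H-S_D$. The other side is connected in $H/S_D$, so every component of $H-X$ meets $N(C)$. Hence this bond is a union of at most $4w$ bonds of $H$, and the remaining demands have load at most $4w\Lambda$ in $H/S_D$. Lemma~\ref{lem:sp} serves them with $8w\Lambda$ potentials of $H/S_D$, and two more cover the remaining edges. We shift these potentials to vanish on $S_D$.
\end{proof}

\section{Bonds in $3$-Connected Graphs}\label{sec:bonds}

Throughout this section, $H$ is a simple $3$-connected $k$-free graph. Our aim is to prove that $\nu(H)=O(k^8)$.

For disjoint connected sets $A$ and $B$, an \emph{$(A,B)$-link} is a connected set that avoids $A\cup B$ and is adjacent to both. A connected set containing two disjoint links can be split into two adjacent connected parts, one containing each. Since $H$ has no $\gS_k$ minor, we have the following.
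\begin{itemize}
\item[(S)] There are no $k$ disjoint connected sets outside $A\cup B$ that each contain two disjoint $(A,B)$-links.
\end{itemize}
We often contradict (S) by \emph{pairing}. Suppose that $R$ is a union of $m$ disjoint paths, and that $n$ disjoint connected sets outside $R$ are matched to $n$ distinct neighbours in $R$. Pairing consecutive neighbours along each path, we join at least $(n-m)/2$ disjoint pairs of these sets by disjoint subpaths of $R$.

\begin{lemma}\label{lem:gallai}
Let $A,B$ be disjoint connected sets, let $U\supseteq A\cup B$, and let $C_1,\dots,C_n$ be disjoint $(A,B)$-links avoiding $U$. There is a union $Y$ of fewer than $2k$ disjoint paths in $H-U$ such that $Y$ meets fewer than $2k$ of the $C_i$, and the other $C_i$ lie in distinct components of $H-U-Y$.
\end{lemma}

\begin{proof}
Inside each $C_i$ choose a path that is a link, and contract it in $H-U$ to a vertex $q_i$. By (S), there are no $k$ disjoint paths that each join two of the $q_i$. Gallai's theorem~\cite{Gallai} then gives a set of at most $2k-2$ vertices meeting all such paths. Let $Y$ be its preimage.
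\end{proof}

\begin{lemma}\label{lem:tw}
The tree-width of $H$ is at most $30k+1$.
\end{lemma}

\begin{proof}
We use a theorem of Leaf and Seymour~\cite[(4.3)]{LS}. If $F$ is a forest on $m$ vertices and $H$ has tree-width at least $3m/2-1$, then $H$ has a separation $(L,R)$ such that $X=L\cap R$ has $m$ vertices and the following hold. First, $H[L]$ has an $F$ minor in which each branch set contains exactly one vertex of $X$. Second, any two subsets of $X$ of equal size $n$ are joined by $n$ disjoint paths in $H[R]$ with no internal vertex in $X$.

Suppose that the tree-width is at least $30k+2$, and let $F$ consist of two stars with $10k$ leaves each. Let $A$ and $B$ be the branch sets of the centres. Joining the leaves of one star to those of the other gives $10k$ disjoint $(A,B)$-links. Apply Lemma~\ref{lem:gallai} with $U=A\cup B$, and take $8k$ links in distinct components of $H-U-Y$. Pick a vertex of $X$ in each, and join $4k$ of these vertices to the other $4k$ by disjoint paths as above. Each path avoids $U$, so it leaves its first component by an edge to $Y$. Thus $4k$ components, each containing a link, are matched to distinct vertices of $Y$. Pairing contradicts (S).
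\end{proof}

We need one more operation. Let $T,C_1,\dots,C_n$ be disjoint connected sets, where $n\ge2$ and each $C_i$ is adjacent to $T$. Take a rooted spanning tree of $H[T]$, and attach each $C_i$ as a child of one of its neighbours. Keep in $T$ only the vertices with at least two of the $C_i$ as descendants. Move each vertex with exactly one such descendant into that $C_i$. We call this \emph{trimming} $T$. Afterwards, $T$ is a rooted tree, the $C_i$ are still disjoint and connected, and each is attached to one vertex of $T$. Moreover, at least two of them are attached to each \emph{leaf} of $T$, by which we mean a vertex with no child in $T$.

Call disjoint sets $C_1,\dots,C_n$ \emph{matchable} if $H$ has a matching $e_1,\dots,e_n$ in which $e_i$ has at least one end in $C_i$. Enlarging the sets preserves this property. The graph $K_{3,n}$ shows that it is needed in the next two lemmas.

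\begin{lemma}\label{lem:three}
There is an integer $\lambda=O(k^2)$ with the following property. If $T_1,T_2,T_3,C_1,\dots,C_n$ are disjoint connected sets, each $C_i$ is adjacent to each $T_j$, and the $C_i$ are matchable, then $n\le\lambda$.
\end{lemma}

\begin{proof}
Assume $n\ge2$, and trim $T_1$, $T_2$ and $T_3$ in turn. Each tree has fewer than $k$ leaves, by (S) applied to the other two trees. So each is a union of fewer than $k$ disjoint paths. Apply Lemma~\ref{lem:gallai} with $(A,B)=(T_1,T_2)$ and $U=T_1\cup T_2\cup T_3$. For each $C_i$ avoiding $Y$, let $D_i$ be the component of $H-U-Y$ containing it.

The set $U\cup Y$ is a union of fewer than $5k$ disjoint paths. If $13k$ of the $D_i$ could be matched to distinct neighbours, pairing would give $4k$ pairs. Of these, $k$ would be joined inside the same one of $T_1,T_2,T_3,Y$, contradicting (S) for two of the trees. By K\H{o}nig's theorem, there is a set $Z\subseteq U\cup Y$ of at most $13k$ vertices that contains $N(D_i)$ for all but at most $13k$ of the $D_i$. If such a $D_i$ is a single vertex, then $e_i$ has an end in $Z$, and this happens at most $13k$ times. We are left with at least $n-28k$ components $D$ with $|D|\ge2$ and $N(D)\subseteq Z$, each adjacent to all three trees.

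For each such $D$ we choose $x,x',y,y'\in N(D)$ with $\{x,x'\}\cap\{y,y'\}=\emptyset$ and the following property. If $A\supseteq\{x,x'\}$ and $B\supseteq\{y,y'\}$ are disjoint connected sets avoiding $D$, then, after possibly moving part of $D$ into $B$, the set $D$ contains two adjacent $(A,B)$-links.

Suppose first that $H[D]$ is a single edge or has a cut vertex. By $3$-connectivity, $D$ splits into two connected sets, each with two distinct neighbours outside $D$. Indeed, if $v$ is a cut vertex, every component of $H[D]-v$ has two such neighbours. Label the two pairs of neighbours $\{x,y\}$ and $\{x',y'\}$ so that a vertex lying in both pairs gets the same letter in both. Now suppose that $H[D]$ is $2$-connected. There are three disjoint edges $c_1x$, $c_2x'$, $c_3y$ leaving $D$, and $H[D]$ has a $K_3$ minor with $c_1,c_2,c_3$ in different branch sets. Put $y'=y$, and let the branch set of $c_3$ be the part that moves into $B$.

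For each $D$, choose $j$ with $x,x'\notin T_j$. The pairs $(x,j)$ divide our components into at most $39k$ classes. Fix a class, and take a maximal matching between its members and their neighbours in $Z$. Every neighbour of an unmatched member is matched. Start with $A=\{x\}$ and $B=T_j$. Add each matched vertex $z\notin T_j\cup\{x\}$, together with the member matched to it, to $A$ or to $B$, uniformly and independently at random. Both sets stay connected, because every member is adjacent to $x$ and to $T_j$. Each unmatched member has $x,x'\in A$ and $y,y'\in B$ with probability at least $1/8$. By (S), fewer than $8k$ members are unmatched. Hence each class has at most $21k$ members, and $n\le28k+39\cdot21k^2$.
\end{proof}

\begin{lemma}\label{lem:links}
If $A,B$ are disjoint connected sets and $C_1,\dots,C_n$ are disjoint matchable $(A,B)$-links, then $n=O(k^4)$.
\end{lemma}

\begin{proof}
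We may assume $n\ge2k+2$. Trim $A$ and $B$, and apply Lemma~\ref{lem:gallai} with $U=A\cup B$. For each $C_i$ avoiding $Y$, let $D_i$ be the component of $H-U-Y$ containing it. By Lemma~\ref{lem:three}, each path of $Y$ is adjacent to at most $\lambda$ of the $D_i$. Discard all $D_i$ that are adjacent to $Y$. Each remaining $D_i$ has at least three neighbours, so it has two in $A$ or two in $B$. By symmetry it suffices to show that $O(k^2\lambda)$ of them have two neighbours in $A$.

For each of these, take the path of the tree $A$ between two of its neighbours. An edge of $A$ is in at most $\lambda$ of the paths, by Lemma~\ref{lem:three} applied to $B$ and the two sides of that edge. By Lemma~\ref{lem:treepaths}, it is enough to rule out a set $I$ of $2k^2$ indices whose paths are edge-disjoint.

Given such a set $I$, pick for each leaf of $A$ one set $C_i$ attached to it, with $i\notin I$ if possible, and add it to $B$. At least two sets are attached to each leaf, so some $k^2$ indices $j\in I$ are not picked. For these $j$, the set $D_j$ avoids the enlarged $B$. Indeed, a picked set either lies in another component or meets $Y$, and $D_j$ is not adjacent to $Y$. Select one edge from the path of each of these $k^2$ sets, and contract all other edges of $A$. We get a rooted tree with $k^2$ edges whose leaves are adjacent to $B$. Each edge has its own set $D_j$, which is adjacent to both of its ends and to $B$.

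This tree has $k$ leaves or a path with $k+2$ edges, since $(k-1)(k+1)<k^2$. In the first case, let $A'$ be the tree without its leaves. Each leaf and the set $D_j$ of its edge are adjacent $(A',B)$-links, contradicting (S). In the second case, merge into $B$ the sets $D_j$ of the first and last edges of the path. This gives an $\gF_k$ minor, with $B$ as the vertex $z$.
\end{proof}

\begin{lemma}\label{lem:twopaths}
If $P,Q$ are disjoint paths in $H$, then every matching $M$ between $V(P)$ and $V(Q)$ has size $O(k^3)$.
\end{lemma}

\begin{proof}
Orient $P$ and $Q$. Two edges of $M$ are \emph{parallel} if their ends come in the same order on both paths, and they \emph{cross} otherwise. Pairwise parallel edges, together with the subpaths of $P$ and $Q$ that they span, form a \emph{ladder}, with these edges as rungs and these subpaths as rails. We note the following.
\begin{itemize}
\item[(N)] Two diagonally opposite corners of a ladder with $2k+1$ rungs cannot be joined by a path with no internal vertex in the ladder.
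\end{itemize}
Indeed, let the rungs be $a_0b_0,\dots,a_{2k}b_{2k}$ and let the path join $b_0$ to $a_{2k}$. Contracting the rails from $a_{2i}$ to $a_{2i+1}$ and from $b_{2i-1}$ to $b_{2i}$ gives a subdivision of $\gN_k$.

We first show, following~\cite{FHJM}, that there is no ladder $L$ with $3k(4k+1)$ rungs. Otherwise, split the rungs into $3k$ groups of $4k+1$ consecutive ones. Let $r$ be the middle rung of a group. As $H-V(r)$ is connected, some path $R_r$ with no internal vertex in $L$ joins the two components of $L-V(r)$. By (N), no path without internal vertices in $L$ starts strictly before and ends strictly after $2k+1$ consecutive rungs, since it could be extended within $L$ to opposite corners. So the ends of $R_r$ lie in the part of $L$ spanned by its group, and the paths $R_r$ are pairwise disjoint. Now $k$ of them join $P$ to $Q$, or $k$ of them have both ends on $P$, or $k$ have both ends on $Q$. Take these paths, their rungs $r$, the rails, and the first and last rungs of $L$. We obtain a $\gP_k$ minor in the first case and an $\gF_k$ minor in the others, a contradiction. Reversing $Q$ shows that $M$ has no $3k(4k+1)$ pairwise crossing edges either.

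Next, an edge of $M$ crosses at most $4k$ members of a pairwise parallel set $I\subseteq M$. Otherwise $2k+1$ of them lie on the same side of it along $P$, contrary to (N). Likewise, it is parallel to at most $4k$ members of a pairwise crossing set $J\subseteq M$. Since $|I\cap J|\le1$, we have $|I||J|\le4k|I|+4k|J|+1$, which fails for $|I|=|J|=8k+1$. So either all such sets $I$ or all such sets $J$ have size at most $8k$. The Erd\H{o}s--Szekeres theorem gives $|M|\le8k\cdot3k(4k+1)$.
\end{proof}

\begin{proposition}\label{prop:bond}
$\nu(H)=O(k^8)$.
\end{proposition}

\begin{proof}
Let $M$ be a matching in the bond between $A$ and $B$. Let $T_A$ and $T_B$ be minimal subtrees of $H[A]$ and $H[B]$ containing the ends of $M$. If $T_A$ has at least three vertices, then its vertices of degree one are matchable links between $B$ and the rest of $T_A$. By Lemma~\ref{lem:links}, the vertices of $T_A$ can be partitioned into $O(k^4)$ paths. The same holds for $T_B$.

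Contract each of these paths and delete all other vertices. Reed and Wood~\cite{RW} proved that average degree at least $|V(F)|+6.291|E(F)|$ forces any given graph $F$ as a minor. Taking $F=\gS_k$, we see that only $O(k^5)$ pairs of the paths are adjacent. By Lemma~\ref{lem:twopaths}, each pair is joined by $O(k^3)$ edges of $M$.
\end{proof}

\section{Feedback Vertex Sets}\label{sec:fvs}

Lemma~\ref{lem:recursion} depends only logarithmically on $|W|$, so an exponential bound on $|W|$ is good enough for us. In this section, $H$ is any simple $3$-connected graph and $\nu=\nu(H)\ge2$. A \emph{block} will mean a maximal $2$-connected subgraph, so blocks have at least three vertices. The recursion below resembles the one defining $2$-treedepth in~\cite{HJMSW}.

\begin{lemma}\label{lem:blocks}
If $S\subseteq V(H)$ and $|S|\ge3$, then $H-S$ has at most $\nu^2|S|^3$ blocks.
\end{lemma}

\begin{proof}
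Root each component of $H-S$ at a vertex. The \emph{top} of a block $K$ is its vertex nearest to the root. For $w\in V(K)$, let $K(w)$ be the component of $(H-S)-E(K)$ containing $w$. Let $K^\downarrow$ be the union of the sets $K(w)$ over all $w$ other than the top. Say that $K'$ is \emph{below} $K$ if $V(K')\subseteq K^\downarrow$. This is a partial order, and incomparable blocks have disjoint sets $K^\downarrow$. For each block $K$, fix three disjoint paths from $K$ to $S$. The path starting at $w$ stays in $K(w)$ until its last vertex.

Consider an antichain. For each of its blocks $K$, two of the three paths do not start at the top. Joining them through $K$ minus its top gives a path between two vertices of $S$, with at least two internal vertices, all in $K^\downarrow$. Suppose that $\nu+1$ of these paths have the same ends. Cutting each at an edge between internal vertices gives two disjoint connected sets joined by a matching of size $\nu+1$, which is impossible. So antichains have size at most $\nu|S|^2$.

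Now consider a chain $K_1,K_2,\dots$, each block below the previous one. For each $K_i$, choose one of its three paths whose first vertex $w_i$ is not the top and is such that $K_i(w_i)$ does not contain $K_{i+1}$. The sets $K_i(w_i)$ are disjoint, and each avoids the other blocks of the chain. Suppose that $\nu+1$ of the chosen paths end at the same vertex of $S$, and let $B$ be their union. Remove the corresponding sets $K_i(w_i)$ from the component of $H-S$ that contains the chain. The remainder $A$ is connected, since each $K_i-w_i$ is. Each of these $w_i$ has a neighbour in $K_i$ other than the top, and this gives a matching of size $\nu+1$ between $A$ and $B$. So chains have size at most $\nu|S|$. The lemma follows from Dilworth's theorem.
\end{proof}

\begin{lemma}\label{lem:reroot}
Let $x,y$ be distinct vertices of a $2$-connected graph $K$, and let $K'$ be a block of $K-x-y$. There are distinct $x',y'\in V(K')$ with the following property. Every bond of $K'$ separating $x'$ from $y'$ is contained in a bond of $K$ that separates $x$ from $y$ and has an edge with no end in $V(K')\setminus\{x',y'\}$.
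\end{lemma}

\begin{proof}
Suppose that $x$ and $y$ are in the same component of $K-V(K')$. Take disjoint paths $P_x$ and $P_y$ from $x$ and $y$ to $K'$, and let $x'$ and $y'$ be their ends. Let $R$ be a shortest path from $P_x-x'$ to $P_y-y'$ in $K-V(K')$. Given a bond of $K'$ separating $x'$ from $y'$, add $P_x$ and the interior of $R$ to the side of $x'$, and add $P_y$ to the other side. The last edge of $R$ is the required edge.

Otherwise $x$ and $y$ lie in different components $D_x$ and $D_y$ of $K-V(K')$. Let $x'$ and $y'$ be two neighbours of $D_x$. Given a bond of $K'$ separating them, add $D_y$ to a side adjacent to it, and add $D_x$ to the other side. An edge from $D_x$ to $x'$ or to $y'$ is the required edge.

In both cases we finish by extending the two connected sets to a partition of $V(K)$.
\end{proof}

\begin{proposition}\label{prop:fvs}
$H$ has a feedback vertex set $W$ with $\log|W|=O(\nu\log\nu)$.
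\end{proposition}

\begin{proof}
Let $S_0$ be any set of three vertices. The blocks of $H-S_0$ have \emph{level} $1$, and we give each of them two arbitrary vertices as \emph{terminals}. If $K$ has level $i$ and terminals $x,y$, then the blocks of $K-x-y$ are its \emph{children}. They have level $i+1$ and receive their terminals from Lemma~\ref{lem:reroot}.

Suppose that $K_1,\dots,K_{2\nu+2}$ is a sequence of blocks, each a child of the previous one. Take a bond of the last block that separates its terminals, and extend it repeatedly by Lemma~\ref{lem:reroot}. We obtain a bond of $K_1$ containing, for each $i\le2\nu+1$, an edge of $K_i$ whose ends avoid all children of $K_{i+1}$. The edges with $i$ odd form a matching of size $\nu+1$. This is impossible, because a bond of $K_1$ extends to one of $H$. So there are at most $2\nu+1$ levels.

The children of a block $K$ are blocks of $H-S$, where $S$ consists of $S_0$ and the terminals of $K$ and of its ancestors. As $|S|\le4\nu+5$, Lemma~\ref{lem:blocks} shows that $K$ has $O(\nu^5)$ children. The same bound holds for the number of blocks of level $1$. Let $W$ consist of $S_0$ and all terminals, so that $\log|W|=O(\nu\log\nu)$. A cycle avoiding $W$ would lie in a block of every level, so there is no such cycle.
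\end{proof}

\section{Proof of the Main Theorem}\label{sec:main}

Let $G$ be a simple $k$-free graph with $f_\infty(G)\ge3$. We may assume that every proper minor of $G$ has smaller $f_\infty$. Since $1$-sums preserve upper bounds on $f_\infty$, and vertices of degree $2$ can be suppressed~\cite[Sections~4 and~6]{FHJV}, the graph $G$ is $2$-connected and has minimum degree at least $3$.

By Tutte's decomposition theorem~\cite{Tutte}, $G$ is built by $2$-sums from graphs $H_x$ indexed by the nodes $x$ of a tree. Each $H_x$ has at least three edges and is a cycle, a set of parallel edges, or a simple $3$-connected graph. The graphs of adjacent nodes share one \emph{virtual} edge, which belongs to no other $H_x$ and is deleted in the sum. The other edges are \emph{real}, and they are the edges of $G$. Call $x$ \emph{rigid} if $H_x$ is simple and $3$-connected. As in~\cite{FHJM}, we carry out all sums between non-rigid nodes. After this, no two non-rigid nodes are adjacent and their graphs have no $K_4$ minor. A virtual edge of $H_x$ can always be replaced by a path through the part of $G$ beyond it. In particular, $H_x$ is $k$-free when $x$ is rigid.

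Root the tree at a node $r$ that has a real edge $e_r$. For $x\ne r$, let $e_x$ be the virtual edge that $x$ shares with its parent. Write $e_x=s_xt_x$, and let $G_x$ be the subgraph of $G$ formed by the real edges of $x$ and its descendants. Let $h(x)$ be the number of nodes on a longest downward path from $x$.

\begin{lemma}\label{lem:height}
$h(r)\le6k+1$.
\end{lemma}

\begin{proof}
A path of $6k+2$ nodes has at least $3k$ rigid internal nodes. Each internal node has two virtual edges $e,f$ corresponding to its neighbours on the path. Seymour~\cite{Seymour85} proved that any two edges of a simple $3$-connected graph are edges of a common $K_4$ minor, so we reduce each rigid internal node to such a $K_4$. In every internal node take a shortest cycle through $e$ and $f$, and delete $e$ and $f$ from it. This leaves two disjoint paths, possibly trivial, and these paths concatenate into two \emph{rails}. We can bypass a node by contracting its two paths and deleting its other edges.

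If $e$ and $f$ are disjoint in $k$ of the copies of $K_4$, bypassing the other internal nodes gives $\gP_k$. Otherwise they share a vertex in more than $2k$ copies. In $k$ of these the shared vertex is on the same rail, and bypassing the others gives $\gF_k$. In both cases the two outermost virtual edges are supplied by paths through the rest of $G$.
\end{proof}

Let $\sigma(x)$ be the largest $m$ such that $G_x$ has an $\gS_m$ minor with $s_x$ and $t_x$ in the branch sets of different hubs.

\begin{lemma}\label{lem:sigma}
For every node $x$ we have $1\le\sigma(x)<k$. For a bond of $H_x$, the sum of $\sigma(y)$ over the children $y$ with $e_y$ in the bond is less than $k$. It is at most $\sigma(x)$ if the bond contains $e_x$.
\end{lemma}

\begin{proof}
The graph $G_x+s_xt_x$ is $2$-connected, and its vertices other than $s_x,t_x$ have degree at least $3$. By a lemma of~\cite[Section~6]{FHJV}, such a graph has a $K_4-e$ minor in which $s_x$ and $t_x$ become the ends of the missing edge $e$. Since $K_4-e=\gS_1$, we have $\sigma(x)\ge1$. As $G$ is $k$-free, $\sigma(x)<k$.

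Given a bond, let $m$ be the sum in question. Replace each virtual edge outside the bond by a path, and each child edge $e_y$ in the bond by the minor defining $\sigma(y)$. Contracting the two sides gives an $\gS_m$ minor of $G$. If the bond contains $e_x$, this minor lies in $G_x$ and has $s_x$ and $t_x$ in different hubs.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix edge lengths on $G$, with shortest-path distance $\rho$. Give each virtual edge $st$ the length $\rho(s,t)$. Then the shortest-path distances of $H_x$ and of $G_x+e_x$ are restrictions of $\rho$. A potential on either graph is \emph{closed} if it has the same value at $s_x$ and $t_x$, and \emph{open} otherwise.

By Proposition~\ref{prop:bond}, there is $\nu=O(k^8)$ with $\nu\ge2$ and $\nu\ge\nu(H_x)$ for all rigid $x$. Put
\[
\Lambda=\nu k(6k+1),\qquad \Gamma=\lceil c_0\,k\Lambda\nu\log\nu\rceil,
\]
where $c_0$ is a sufficiently large constant. We prove the following by induction on $h(x)$.

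\smallskip
\emph{The edges of $G_x$ are covered by at most $\Gamma h(x)$ closed potentials and at most $\nu h(x)\sigma(x)$ open potentials of $G_x+e_x$.}
\smallskip

Take such potentials for every child $y$ of $x$, if there are any. Shift the closed ones to vanish at $s_y$ and $t_y$. For each $i$, combine the $i$th closed potentials of all children into one function that is zero elsewhere. This gives at most $\Gamma(h(x)-1)$ closed potentials.

For each open potential $q$ of a child $y$, create the demand $(e_y,|q(s_y)-q(t_y)|)$ in $H_x$. By Lemmas~\ref{lem:height} and~\ref{lem:sigma}, these demands have load at most $\Lambda$. Suppose that a list of potentials of $H_x$ serves the demands and covers the edges of $H_x$. Extend each entry $p$ to each $G_y$ as follows. If $p$ is assigned to the demand of an open potential $q$ of $y$, use $\pm q$ plus a constant, chosen to agree with $p$ at $s_y$ and $t_y$. Otherwise use any extension. The results, together with the closed potentials above, cover all edges of $G_x$. So it suffices to find such a list with at most $\Gamma$ closed entries and at most $\nu h(x)\sigma(x)$ open entries.

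Let $S=\{s_x,t_x\}$. By Lemma~\ref{lem:local}, the edges and demands of $H_x$ that are not $S$-local lie in a single bond containing $e_x$. By Lemma~\ref{lem:sigma}, there are at most $\nu(h(x)-1)\sigma(x)$ such demands, and we use one potential for each. If $x$ is rigid, we cover the edges of this bond by at most $\nu$ potentials $\rho(u,\cdot)$. If not, we cover all edges of $H_x$ by two potentials. So far the list has at most $\nu h(x)\sigma(x)\le\Lambda$ entries.

All further entries are closed. If $x$ is not rigid, then $H_x/S$ has no $K_4$ minor and its bonds are bonds of $H_x$, because $s_x$ and $t_x$ are adjacent. Lemma~\ref{lem:sp} then serves the $S$-local demands with $2\Lambda$ closed potentials. If $x$ is rigid, we apply Lemma~\ref{lem:recursion}, using Lemma~\ref{lem:tw} and Proposition~\ref{prop:fvs}. It handles all $S$-local edges and demands with $O(k\Lambda\nu\log\nu)$ closed potentials. In either case the list has at most $\Gamma$ closed entries, which completes the induction.

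Taking $x=r$, we conclude that
\[
f_\infty(G)\le(6k+1)\Gamma+\Lambda=O(k^4\nu^2\log\nu)=O(k^{20}\log k).\qedhere
\]
\end{proof}

\section{A Cubic Lower Bound and Open Problems}\label{sec:example}

The lower bounds in~\cite{FHJV,FHJM} exhibit many edges no two of which can be covered by the same potential. We do the same, using three different reasons for incompatibility, each of which contributes a factor of order $k$.

Fix $a\ge1$. A \emph{branch} consists of a path $h_0h_1\cdots h_a$, a vertex $z$ joined to all the $h_i$, and $a$ \emph{special} edges at each \emph{level} $i\in\{1,\dots,a\}$. A special edge $cc'$ of level $i$ has two new vertices as its ends, with $c$ joined to $h_{i-1}$ and $h_i$, and $c'$ joined to $h_i$ and $z$. The graph $G_a$ consists of $a$ disjoint branches and an edge $st$, with both $s$ and $t$ joined to the vertices $h_0$ and $z$ of every branch. It is obtained by gluing copies of $W_4$ and $K_4$ along cliques, so it has tree-width $3$. Theorem~\ref{thm:example} follows from the next two claims.

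\begin{claim}
$G_a$ is $k$-free for all $k\ge6a+13$.
\end{claim}

\begin{proof}
A path meets at most three branches. So at most $3a+8$ of its vertices are not ends of special edges, and it has at most $9a+26<2k+2$ vertices in all. As $\gP_k$, $\gF_k$ and $\gN_k$ have Hamiltonian paths, they are not minors of $G_a$.

Consider an $\gS_m$ minor with $m\ge2$. It consists of hub sets $A,B$ and $m$ disjoint \emph{pieces}, each the union of two adjacent $(A,B)$-links. Both hub sets have at least four neighbours, so neither is contained in a special edge. At most $2a+2$ pieces contain $s$, $t$, or a copy of $h_0$ or $z$. Call the other pieces \emph{inner}. Each of them lies in one branch.

Fix a branch containing an inner piece. By symmetry, assume that its vertex $z$ is not in $B$. Then $B$ meets $h_0\cdots h_a$ in a non-empty subpath $h_p\cdots h_q$. An inner piece of this branch that contains some $h_i$ must contain $h_{p-1}$ or $h_{q+1}$, as it is connected and adjacent to $B$. So there are at most two such pieces. Any other inner piece is a special edge $cc'$, of level $i$ say. Since $c'$ is adjacent to $B$, we have $h_i\in B$. Since $c$ is adjacent to $A$, we then have $h_{i-1}\in A$. Thus $i=p\ge1$, and $B$ is contained in this branch. Hence at most two branches have pieces of this second kind, and each has at most $a$. Altogether $m\le(2a+2)+2a+2a<k$.
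\end{proof}

\begin{claim}
$f_\infty(G_a)\ge a^3$.
\end{claim}

\begin{proof}
Let $\eta=1/(5a)$ and $\varepsilon_i=\eta3^{-i}$. In each branch, put $d(zh_i)=1$ and $d(h_{i-1}h_i)=\varepsilon_i$. Give the special edges of level $i$ distinct parameters $\alpha\in(\varepsilon_i/2,\varepsilon_i]$, and for each of them put
\[
d(cc')=3,\quad d(ch_{i-1})=d(c'z)=1,\quad d(ch_i)=1+\alpha,\quad d(c'h_i)=2-\alpha.
\]
Finally, for the $j$th branch let $\gamma_j=j/(2a)$ and put
\[
d(st)=d(sz)=d(sh_0)=\tfrac12,\quad d(tz)=\gamma_j,\quad d(th_0)=1-\gamma_j.
\]

Every edge is a shortest path. This property is preserved by gluing along cliques, so it suffices to check it in each $K_4$ and each $W_4$. In the former it is the triangle inequality. In the latter it is clear for $zh_i$ and $h_{i-1}h_i$. For the other edges it is certified by the function
\begin{equation}\label{eq:forced}
p(c')=0,\quad p(z)=1,\quad p(h_i)=2-\alpha,\quad p(h_{i-1})=2,\quad p(c)=3,
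\end{equation}
which changes by at most the length along every edge of the wheel, and by exactly the length along these edges.

Let $p$ be a potential covering a special edge $cc'$ of level $i$ and parameter $\alpha$ in the $j$th branch. The paths $ch_{i-1}zc'$ and $ch_ic'$ have length $3$, so $p$ satisfies~\eqref{eq:forced} up to a sign and a constant. Writing $u_l=|p(h_l)-p(z)|$ for this branch, we get $u_{i-1}=1$ and $u_i=1-\alpha$. So $p$ covers no other special edge of the same level in this branch.

Next, $|u_l-u_{l'}|<\varepsilon_l/2$ whenever $l\le l'$. As $\alpha>\varepsilon_i/2$, we have $u_l<1$ for all $l\ge i$. So $p$ covers no special edge of a larger level in this branch.

Finally, $u_0>1-\eta$. Normalize $p$ so that $p(z)=0$ and $p(h_0)=u_0$. Then $p(s)\in[\frac12-\eta,\frac12]$ and $p(t)\in[\gamma_j-\eta,\gamma_j]$, so $|p(s)-p(t)|$ is within $\eta$ of $\frac12-\gamma_j$. The numbers $\gamma_j$ are more than $2\eta$ apart, so $p$ covers no special edge of another branch.

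Thus the $a^3$ special edges need $a^3$ different potentials.
\end{proof}

We end with two questions. We have shown that $g(k)$ is $\Omega(k^3)$ and $O(k^{20}\log k)$, and we expect the lower bound to be closer to the truth. The proof of Theorem~\ref{thm:main} gives $g(k)=O(k^4\nu^2\log\nu)$ for any bound $\nu$ in Proposition~\ref{prop:bond}, so improving that proposition would lower the exponent. This alone cannot close the gap.

\begin{question}
Is $g(k)=\Theta(k^3)$?
\end{question}

The exact lists of excluded minors for $f_\infty(G)\le m$ remain unknown for $m\ge3$. Theorem~\ref{thm:main} shows that their members contain large minors from four simple families, but it does not bound their size.

\begin{question}
Is the number of vertices of an excluded minor for $f_\infty(G)\le m$ bounded by a polynomial in $m$?
\end{question}

\begin{thebibliography}{99}

\bibitem{Belk} M.~Belk. Realizability of graphs in three dimensions. \emph{Discrete Comput. Geom.}, 37:139--162, 2007.

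\bibitem{BC07} M.~Belk and R.~Connelly. Realizability of graphs. \emph{Discrete Comput. Geom.}, 37:125--137, 2007.

\bibitem{DKKS} S.~Dewar, E.~Kastis, D.~Kitson, and W.~Sims. Edge-length preserving embeddings of graphs between normed spaces. arXiv:2405.02189, 2024.

\bibitem{Duffin} R.~J. Duffin. Topology of series-parallel networks. \emph{J. Math. Anal. Appl.}, 10:303--318, 1965.

\bibitem{FHJM} S.~Fiorini, T.~Huynh, G.~Joret, and C.~Muller. Unavoidable minors for graphs with large $\ell_p$-dimension. \emph{Discrete Comput. Geom.}, 66:301--343, 2021. arXiv:1904.02951.

\bibitem{FHJV} S.~Fiorini, T.~Huynh, G.~Joret, and A.~Varvitsiotis. The excluded minors for isometric realizability in the plane. \emph{SIAM J. Discrete Math.}, 31:438--453, 2017. arXiv:1511.08054.

\bibitem{Gallai} T.~Gallai. Maximum-Minimum S\"atze und verallgemeinerte Faktoren von Graphen. \emph{Acta Math. Acad. Sci. Hungar.}, 12:131--173, 1961.

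\bibitem{HJMSW} T.~Huynh, G.~Joret, P.~Micek, M.~T. Seweryn, and P.~Wollan. Excluding a ladder. \emph{Combinatorica}, 42:405--432, 2022. arXiv:2002.00496.

\bibitem{LS} A.~Leaf and P.~Seymour. Tree-width and planar minors. \emph{J. Combin. Theory Ser. B}, 111:38--53, 2015.

\bibitem{RW} B.~Reed and D.~R. Wood. Forcing a sparse minor. \emph{Combin. Probab. Comput.}, 25:300--322, 2016. arXiv:1402.0272.

\bibitem{RS04} N.~Robertson and P.~D. Seymour. Graph minors. XX. Wagner's conjecture. \emph{J. Combin. Theory Ser. B}, 92:325--357, 2004.

\bibitem{Seymour81} P.~D. Seymour. Matroids and multicommodity flows. \emph{European J. Combin.}, 2:257--290, 1981.

\bibitem{Seymour85} P.~D. Seymour. Minors of $3$-connected matroids. \emph{European J. Combin.}, 6:375--382, 1985.

\bibitem{Tutte} W.~T. Tutte. \emph{Connectivity in Graphs}. University of Toronto Press, 1966.

\end{thebibliography}

\end{document}
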